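# Polytopes with Few Vertices and Nearly Maximal Gaussian Surface Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian surface area of a convex set controls its sensitivity to noise and its approximability by polynomials. It is $O(d^{1/4})$ for every convex set in $\mathbb R^d$, and only $O(\sqrt{\log m})$ for a polytope with $m$ facets. We determine its order of growth in terms of the number of *vertices*: the largest Gaussian surface area of a polytope with $N$ vertices is $N^{1/4-o(1)}$. More precisely, we construct polytopes in $\mathbb R^d$ with $(1+o(1))d$ vertices whose indicator functions are asymptotically decorrelated by noise of rate $d^{-1/2+o(1)}$. This exponent is optimal even among all convex sets. As a consequence, these polytopes have vanishing correlation with every polynomial of degree $d^{1/2-\epsilon}$ and with every intersection of $\exp(d^{1/2-\epsilon})$ halfspaces. The construction iterates a randomly shifted maximum whose law can be computed exactly.

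## 1 Introduction

We study how large the boundary of a polytope with few vertices can be in Gaussian space. Let $\gamma$ denote the standard Gaussian measure on $\mathbb R^d$. The *Gaussian surface area* of a convex set $K$ is
$$
\mathrm{GSA}(K):=\liminf_{t\downarrow0}\frac{\gamma(\{x:\mathrm{dist}(x,K)\le t\})-\gamma(K)}{t}.
$$
Its counterpart at a positive scale $\delta\in(0,1]$ is the *noise sensitivity*
$$
\mathrm{NS}_\delta(K):=\mathbb P[\mathbf 1_K(x)\ne\mathbf 1_K(x')],\qquad x'=(1-\delta)x+\sqrt{2\delta-\delta^2}\,z, \tag{1}
$$
where $x,z$ are independent standard Gaussian vectors. Bounds on these quantities underlie multivariate central limit theorems [2], learning algorithms [9] and pseudorandom generators [7].

Two upper bounds are classical. Ball [1] showed that $\mathrm{GSA}(K)=O(d^{1/4})$ for every convex $K\subset\mathbb R^d$, and Nazarov [13] showed that this order is attained. For an intersection of $m$ halfspaces, Nazarov proved the much smaller bound $O(\sqrt{\log m})$; see [9].

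These results leave a wide gap for polytopes that are specified by their vertices. Define
$$
V(N):=\sup\{\mathrm{GSA}(P)\mid P\text{ is a polytope with at most }N\text{ vertices, in any dimension}\}.
$$
Simplices give $V(N)=\Omega(\sqrt{\log N})$, whereas Ball's bound gives $V(N)=O(N^{1/4})$. Familiar examples lie at or below the lower end of this range.

**Example.** A simplex in $\mathbb R^d$ has $d+1$ facets, so its Gaussian surface area is $O(\sqrt{\log d})$.

**Example.** A centered $\ell_1$-ball has $2d$ vertices and $2^d$ facets. Its Gaussian surface area is $O(1)$ for every radius, because $\|x\|_1/\sqrt d$ has bounded density.

### 1.1 Our Contributions

We show that the upper end of the range gives the correct exponent. There is an absolute constant $C$ such that, for all large $N$,
$$
N^{1/4-C/\log\log N}\le V(N)\le4N^{1/4}
$$
(Theorem 3.5). Thus the logarithmic bound for facets has no analog for vertices.

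We derive this from a stronger statement. There are polytopes $P_d\subset\mathbb R^d$ with $(1+o(1))d$ vertices such that $\mathrm{NS}_\delta(P_d)\to1/2$ at a noise rate $\delta=d^{-1/2+o(1)}$ (Theorem 3.1). For comparison, every convex set has vanishing noise sensitivity when $\delta=o(d^{-1/2})$.

It follows that no polynomial of degree $d^{1/2-\epsilon}$ correlates with the $\pm1$ indicator of $P_d$. Likewise, no intersection of $\exp(d^{1/2-\epsilon})$ halfspaces predicts membership in $P_d$ appreciably better than a coin toss (Theorem 3.6).

### 1.2 Related Work

#### 1.2.1 Extremal Sets and Structured Families

The closest earlier result is Nazarov's lower bound [13]. His set is an intersection of $\exp(\Theta(\sqrt d))$ random halfspaces, so the construction supplies no short description. The known results for concisely described sets are mostly upper bounds, such as those for intersections of halfspaces [9] and for polynomial threshold functions [8]. We are not aware of an earlier lower bound on $V(N)$ that grows as a power of $N$.

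#### 1.2.2 Learning and Approximation

Klivans, O'Donnell and Servedio [9] showed that polynomials of degree $O(\sqrt d)$ approximate every convex set to constant Gaussian error. One might expect a much smaller degree to suffice for polytopes with $N$ vertices, since this class has VC dimension $O(d^2N\log N)$ [10]. Theorem 3.6 rules this out for approximation in $L^2$, even when $N\le2d$. Gaussian approximation of general convex sets by polytopes is studied in [4] in terms of facets, and in [6] also in terms of vertices.

#### 1.2.3 Recursive Constructions

Our basic gate is a real-valued relative of Talagrand's random monotone function [15] and of Nazarov's set. Amplifying noise sensitivity by recursive composition is a standard idea for Boolean functions; see Mossel and O'Donnell [12]. We analyze the gate with the classical exponential race, also called the Gumbel-max identity [17]. Nested maxima of a similar kind appear in Ruelle's cascades [14] and in polymers on hierarchical lattices [5]. The general link between small fluctuations of a maximum and its sensitivity to noise is developed in [3]. Finally, we describe our sets by linear inequalities in auxiliary variables, that is, by lifts in the sense of Yannakakis [16].

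### 1.3 Outline

Section 2 defines the gate and collects the geometric, probabilistic and analytical facts that we need. Section 3 contains the main results. Section 4 gives a procedure for generating the sets, and Section 5 lists the questions that remain.

*Notation.* We write $[q]=\{1,\dots,q\}$, $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$. Logarithms are natural, $\Gamma$ is Euler's gamma function, and $\triangle$ denotes symmetric difference.

## 2 Problem Setup and Preliminaries

We work with random functions $W:\mathbb R^n\to(0,\infty)$. Their randomness comes from finitely many standard exponential variables, which we call *offsets*. The offsets are independent of the pair $(x,x')$ in (1). We abbreviate $W=W(x)$ and $W'=W(x')$, with the same offsets in both, so the pair $(W,W')$ is exchangeable. Expectations are over both the offsets and $(x,x')$. We call $W$ *normalized* if
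$$
\mathbb E[W]=1\qquad\text{and}\qquad\mathbb E[W^2]\le2.
$$

**Example.** The function $W_0(x)=\exp(x/2-1/8)$ on $\mathbb R$ is normalized, since $\mathbb E[W_0]=1$ and $\mathbb E[W_0^2]=e^{1/4}$.

**Definition.** Let $W$ be a random function on $\mathbb R^n$. For $i\in[s]$ and $j\in[q]$, let $W_{ij}$ be independent copies of $W$ acting on disjoint blocks of coordinates of $\mathbb R^{sqn}$. Let $E_\sigma$, $\sigma\in[q]^s$, be new independent offsets. The *$(s,q)$-gate* applied to $W$ is the random function
$$
Z:=\max_{\sigma\in[q]^s}\frac{w_\sigma}{E_\sigma},\qquad w_\sigma:=q^{-s}\prod_{i=1}^sW_{i\sigma_i}. \tag{2}
$$

We refer to the pairs $(W_{ij},W'_{ij})$ as the *inputs* of the gate. They are i.i.d. and independent of the $E_\sigma$. Two functions of the inputs appear throughout:
$$
A:=\sum_\sigma w_\sigma=\prod_{i=1}^s\Big(\frac1q\sum_{j=1}^qW_{ij}\Big),\qquad B:=\sum_\sigma(w_\sigma\vee w'_\sigma)\le A+A'.
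$$
If $W$ is normalized, the product formula gives
$$
\mathbb E[A]=1,\qquad\mathbb E[A^2]\le(1+1/q)^s\le e^{s/q}. \tag{3}
$$

### 2.1 Geometric Aspects

Our first lemma converts a short description with auxiliary variables into a short list of vertices, at an arbitrarily small cost in Gaussian measure.

**Lemma 2.1.** *Let $K=\{x\in\mathbb R^n\mid\exists y\in\mathbb R^k:\ Gx+Hy\le b\}$, where the system has $m$ inequalities. Suppose that for almost every $x\in K$ some $y$ satisfies all of them strictly. Then for every $d\ge n+m$ and $\eta>0$, there is a polytope $P\subset\mathbb R^d$ with at most $d+k+2$ vertices such that $\gamma\big(P\triangle(K\times\mathbb R^{d-n})\big)\le\eta$.*

*Proof of Lemma 2.1.* After adding unused coordinates to $x$, we may assume that $d=n+m$. For $\tau>0$, define
$$
K_\tau:=\{(x,z)\in\mathbb R^n\times\mathbb R^m\mid\exists y:\ Gx+Hy\le b+\tau z\}.
$$
The cone $\mathcal C=\mathbb R^m_++\mathrm{range}(H)$ is finitely generated and hence closed. We have $(x,z)\in K_\tau$ if and only if $b-Gx+\tau z\in\mathcal C$.

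If $x\notin K$, then $b-Gx\notin\mathcal C$. If the system is strictly feasible at $x$, then $b-Gx$ is an interior point of $\mathcal C$. Therefore $\mathbf 1_{K_\tau}(x,z)\to\mathbf 1_K(x)$ almost everywhere as $\tau\to0$. By dominated convergence, we may fix $\tau$ with $\gamma(K_\tau\triangle(K\times\mathbb R^m))\le\eta/2$.

Next, write
$$
K_\tau=p+U+(\{0\}\times\mathbb R^m_+),\qquad p=(0,-b/\tau),\qquad U=\{(x,(Gx+Hy)/\tau)\mid x\in\mathbb R^n,\ y\in\mathbb R^k\}.
$$
The subspace $U$ has dimension at most $n+k$, so it is the conic hull of at most $n+k+1$ vectors. Hence $K_\tau=p+\mathrm{cone}\{r_1,\dots,r_J\}$ with $J\le d+k+1$. The polytopes $\mathrm{conv}\{p,p+Rr_1,\dots,p+Rr_J\}$ increase to $K_\tau$ as $R\to\infty$. Any sufficiently large $R$ gives the required $P$. ∎

### 2.2 Probabilistic Aspects

We use the following standard consequence of the memoryless property.

**Lemma 2.2 (Exponential race).** *Let $v_\sigma>0$ be finitely many numbers with sum $v$, and let $E_\sigma$ be independent standard exponential variables. Let $\sigma^\star$ minimize $E_\sigma/v_\sigma$, and denote the minimum by $T/v$. Then $T$ is a standard exponential variable, it is independent of $\sigma^\star$, and $\mathbb P[\sigma^\star=\sigma]=v_\sigma/v$. Given $(\sigma^\star,T)$, the differences $E_\sigma/v_\sigma-T/v$ for $\sigma\ne\sigma^\star$ are independent exponential variables with rates $v_\sigma$.*

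In particular, $Z$ has the law of $A/T$ with $T$ independent of $A$. This shows that a gate with $q=4s$ preserves normalization once we take a fourth root.

**Lemma 2.3.** *Let $Z$ be the $(s,4s)$-gate applied to a normalized $W$, and put $\mu:=\mathbb E[Z^{1/4}]$. Then $1\le\mu\le5/4$, and the random function*
$$
W^+:=Z^{1/4}/\mu
$$
*is normalized.*

*Proof of Lemma 2.3.* For $0<\theta<1$, Lemma 2.2 gives $\mathbb E[Z^\theta]=\Gamma(1-\theta)\,\mathbb E[A^\theta]$, and Jensen's inequality gives $\mathbb E[A^\theta]\le1$. By Hölder's inequality,
$$
1=\mathbb E[A]\le\mathbb E[A^{1/4}]^{4/7}\,\mathbb E[A^2]^{3/7}.
$$
Together with (3), this yields $\mathbb E[A^{1/4}]\ge e^{-3/16}$. The bounds on $\mu$ follow because $\Gamma(3/4)=1.225\ldots$ and $e^{-3/16}=0.829\ldots$. Finally, $\mathbb E[(W^+)^2]\le\Gamma(1/2)/\mu^2\le\sqrt\pi<2$. ∎

We also need to know how the discrepancy between $W$ and $W'$ accumulates in a product.

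**Lemma 2.4.** *Let $(W_i,W_i')$, $i\in[s]$, be independent copies of $(W,W')$, where $W$ is normalized. Let $\phi\ge0$ be a bounded symmetric function of $(W,W')$, with corresponding copies $\phi_i$. Put*
$$
u:=\mathbb E[W\phi],\qquad r:=\frac1{2u}\,\mathbb E\big[(\sqrt W-\sqrt{W'})^2\phi\big],
$$
*and suppose that $u>0$. Then*
$$
u^s(1\wedge sr)\ \le\ \mathbb E\Big[\Big(\prod_i\sqrt{W_i}-\prod_i\sqrt{W_i'}\Big)^2\prod_i\phi_i\Big]\ \le\ 2u^s(1\wedge sr).
$$

*Proof of Lemma 2.4.* By exchangeability, $\mathbb E[W'\phi]=u$ and $\mathbb E[\sqrt{WW'}\phi]=u(1-r)$. In particular, $r\in[0,1]$. Expanding the square shows that the middle term equals $2u^s(1-(1-r)^s)$. It remains to note that
$$
\tfrac12(1\wedge sr)\le1-e^{-sr}\le1-(1-r)^s\le1\wedge sr.\qquad\blacksquare
$$

### 2.3 Analytical Aspects

We quote three published inequalities.

**Proposition 2.5.** *Let $K\subset\mathbb R^d$ be convex.*

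1. *(Ball [1].) $\mathrm{GSA}(K)\le4d^{1/4}$.*
2. *(Nazarov; see [9].) If $K$ is an intersection of $m$ halfspaces, then $\mathrm{GSA}(K)\le\sqrt{2\log m}+2$.*
3. *(Ledoux [11]; see [9].) $\mathrm{NS}_\delta(K)\le2\sqrt\delta\,\mathrm{GSA}(K)$ for all $\delta\in(0,1]$.*

Let $\mathcal T_\delta f(x):=\mathbb E[f(x')\mid x]$. This operator is self-adjoint on $L^2(\gamma)$, and it multiplies the degree-$j$ Hermite component $f_j$ of $f$ by $(1-\delta)^j$. For $f=2\cdot\mathbf 1_K-1$ we therefore have
$$
1-2\,\mathrm{NS}_\delta(K)=\langle f,\mathcal T_\delta f\rangle=\sum_{j\ge0}(1-\delta)^j\|f_j\|_2^2. \tag{4}
$$
In particular, $\mathrm{NS}_\delta(K)$ is nondecreasing in $\delta$ and never exceeds $1/2$.

## 3 Main Results

Section 3.1 constructs the polytopes and bounds their noise sensitivity. Sections 3.2 and 3.3 derive the consequences for surface area and for approximation.

### 3.1 Noise Sensitivity

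**Theorem 3.1.** *There are an absolute constant $C$ and, for all large $d$, polytopes $P_d\subset\mathbb R^d$ with at most $(1+o(1))d$ vertices such that*
$$
\mathrm{NS}_{\delta_d}(P_d)\ge\frac12-\frac{C}{(\log d)^{1/4}},\qquad\text{where}\quad\delta_d:=d^{-1/2+C/\log\log d}.
$$

**Remark.** Parts 1 and 3 of Proposition 2.5 give $\mathrm{NS}_\delta(K)\le8\sqrt\delta\,d^{1/4}$ for every convex $K\subset\mathbb R^d$. The exponent $-1/2$ is therefore optimal, regardless of the number of vertices.

The proof has two stages. The first iterates the map $W\mapsto W^+$. Each iteration multiplies the number of coordinates by $4s^2$ and the effect of the noise by a constant multiple of $s$; this ratio is the source of the exponent $1/2$. The second stage uses one wider gate to turn a constant effect into almost complete decorrelation.

We measure the effect of the noise by the truncated discrepancy
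$$
\kappa_L(W):=\tfrac12\,\mathbb E\big[(\sqrt W-\sqrt{W'})^2\,\mathbf 1\{W\vee W'\le L\}\big],
$$
which is nondecreasing in $L$ and depends implicitly on $\delta$. Throughout, $c_0:=10^{-8}$.

**Lemma 3.2.** *For every $\delta\in(0,1]$ we have $\kappa_5(W_0)\ge c_0\delta$.*

**Proposition 3.3.** *Let $W$ be normalized and let $s\ge2$. Then $\kappa_5(W^+)\ge c_0\big(1\wedge s\,\kappa_5(W)\big)$.*

**Proposition 3.4.** *Let $W$ be normalized with $\kappa_5(W)\ge c_0$, and let $Z$ be the $(s,s^2)$-gate applied to $W$. Then the random set $K=\{x\mid Z(x)\le1/\log2\}$ satisfies*
$$
\mathbb E[\mathrm{NS}_\delta(K)]\ge\tfrac12-6s^{-1/2}-2e^{-c_0s}.
$$

*Proof of Lemma 3.2.* The variables $(x+x')/2$ and $(x-x')/2$ are independent centered Gaussians with variances $1-\delta/2$ and $\delta/2$. Hence, with probability at least $1/5$,
$$
|x+x'|\le2\qquad\text{and}\qquad\sqrt\delta\le|x-x'|\le2\sqrt\delta.
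$$
On this event $x,x'\in[-2,2]$. On that interval $W_0\le5$, and the derivative of $\sqrt{W_0}$ is at least $1/8$. Thus $\kappa_5(W_0)\ge\delta/640$. ∎

*Proof of Proposition 3.3.* Put $q=4s$, $\kappa=\kappa_q(W)$ and $\lambda=1\wedge s\kappa$. Since $q\ge5$, it suffices to show that $\kappa_5(W^+)\ge c_0\lambda$. Let $\chi=\mathbf 1\{W\vee W'\le q\}$, with copies $\chi_{ij}$, and define
$$
D:=\sum_\sigma\big(\sqrt{w_\sigma}-\sqrt{w'_\sigma}\big)^2\prod_{i=1}^s\chi_{i\sigma_i}.
$$
We use twice that $\mathbb E[W(W+W')]\le4$, which follows from the Cauchy–Schwarz inequality.

[*A lower bound on $\mathbb E[D]$.*] Apply Lemma 2.4 with $\phi=\chi$. Since $1-\chi\le(W+W')/q$, we have $1-1/s\le u\le1$. Hence $u^s\ge1/4$ and $r\ge\kappa$. The sum defining $D$ has $q^s$ identically distributed terms, each carrying the factor $q^{-s}$. Therefore
$$
\mathbb E[D]\ge\lambda/4. \tag{5}
$$

[*Restriction to bounded $B$.*] Fix $\sigma$ and condition on the $s$ inputs that it selects. The conditional expectation of $A$ is $\prod_i(W_{i\sigma_i}+q-1)/q$, and similarly for $A'$. Hence the conditional expectation of $B$ is at most
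$$
2\prod_{i=1}^s\Big(1+\frac{W_{i\sigma_i}+W'_{i\sigma_i}}q\Big).
$$
Now apply Lemma 2.4 with $\phi=\chi\cdot(1+(W+W')/q)$, which satisfies $\chi\le\phi\le3\chi$. This time $1/2\le u\le1+1/s$ and $r\le6\kappa$, so
$$
\mathbb E[DB]\le4e\,(1\wedge6s\kappa)\le66\lambda.
$$
It follows that $\mathbb E[D\,\mathbf 1\{B>625\}]\le66\lambda/625\le\lambda/8$. Combining this with (5) gives
$$
\mathbb E[D\,\mathbf 1\{B\le625\}]\ge\lambda/8. \tag{6}
$$

[*Passing through the maximum.*] Condition on all the inputs. Apply Lemma 2.2 to the numbers $v_\sigma=w_\sigma\vee w'_\sigma$, whose sum is $B$. Put $\rho_\sigma=(w_\sigma\wedge w'_\sigma)/v_\sigma$, and consider the event
$$
\mathcal E:=\{1\le T\le2\}\cap\{E_\sigma/v_\sigma\ge2T/B\ \text{ for all }\sigma\ne\sigma^\star\}.
$$
Given $(\sigma^\star,T)$, the second condition has probability $\exp(-(B-v_{\sigma^\star})T/B)\ge e^{-T}$. Thus, given $\sigma^\star$, the event $\mathcal E$ has probability at least $\int_1^2e^{-2t}\,dt\ge1/20$.

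On $\mathcal E$, each index $\sigma\ne\sigma^\star$ contributes at most $B/(2T)$ to the maxima defining $Z$ and $Z'$. Consequently,
$$
Z\vee Z'=\frac BT\in[B/2,B],\qquad Z\wedge Z'\le\frac BT\Big(\rho_{\sigma^\star}\vee\frac12\Big).
$$
For $\rho\in[0,1]$, concavity of $t\mapsto t^{1/8}$ gives
$$
1-\big(\rho\vee\tfrac12\big)^{1/8}\ \ge\ \tfrac18\Big(1-\big(\rho\vee\tfrac12\big)\Big)\ \ge\ \tfrac1{16}(1-\sqrt\rho).
$$
Recall that $\sqrt{W^+}=Z^{1/8}/\sqrt\mu$ and $\mu\le5/4$. On $\mathcal E$ we therefore have
$$
\big(\sqrt{W^+(x)}-\sqrt{W^+(x')}\big)^2\ge\frac{B^{1/4}}{400}\,\big(1-\sqrt{\rho_{\sigma^\star}}\big)^2.
$$
If in addition $B\le625$, then $W^+(x)\vee W^+(x')\le B^{1/4}\le5$, because $\mu\ge1$. Averaging over $\sigma^\star$ gives
$$
\sum_\sigma\frac{v_\sigma}B\,(1-\sqrt{\rho_\sigma})^2=\frac1B\sum_\sigma\big(\sqrt{w_\sigma}-\sqrt{w'_\sigma}\big)^2\ge\frac DB.
$$
We now take the expectation over the inputs and use (6):
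$$
2\kappa_5(W^+)\ \ge\ \frac{\mathbb E\big[B^{-3/4}D\,\mathbf 1\{B\le625\}\big]}{20\cdot400}\ \ge\ \frac{\lambda}{8000\cdot125\cdot8}\ \ge\ 2c_0\lambda.\qquad\blacksquare
$$

*Proof of Proposition 3.4.* We have $x\in K$ if and only if $E_\sigma\ge w_\sigma\log2$ for every $\sigma$. Given the inputs, this event has probability $2^{-A}$. Similarly, both $x$ and $x'$ lie in $K$ with conditional probability $2^{-B}$. Hence
$$
\mathbb E[\mathrm{NS}_\delta(K)]=2\,\mathbb E[2^{-A}]-2\,\mathbb E[2^{-B}].
$$
Jensen's inequality gives $\mathbb E[2^{-A}]\ge1/2$.

For the second term, put $S=\sum_\sigma\sqrt{w_\sigma w'_\sigma}$, so that $B\ge A+A'-S$. The function $t\mapsto2^{-t}$ is decreasing and $1$-Lipschitz on $[0,\infty)$. Thus
$$
2^{-B}\le\tfrac14+|A-1|+|A'-1|+S.
$$
By (3), $\mathbb E|A-1|\le(e^{1/s}-1)^{1/2}\le\sqrt{2/s}$. Moreover,
$$
\mathbb E[S]=\mathbb E[\sqrt{WW'}]^s\le(1-\kappa_5(W))^s\le e^{-c_0s}.
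$$
Combining these bounds proves the claim. ∎

*Proof of Theorem 3.1.* Let $s=\lfloor\sqrt{\log d}\rfloor$, and let $h$ be the largest integer such that
$$
2s^{2s+3}(4s^2)^h\le d. \tag{7}
$$
We take $d$ large enough that $h\ge1$ and $c_0s\ge1$, and we set $\delta=(c_0s)^{-h}$.

[*A sensitive set.*] Starting from $W_0$, define $W_{\ell+1}=W_\ell^+$. Each $W_\ell$ is normalized by Lemma 2.3. Lemma 3.2, Proposition 3.3 and induction give
$$
\kappa_5(W_\ell)\ge c_0\big(1\wedge(c_0s)^\ell\delta\big).
$$
In particular, $\kappa_5(W_h)\ge c_0$. Let $Z$ be the $(s,s^2)$-gate applied to $W_h$. It is a function of $n=s^3(4s^2)^h$ coordinates. By Proposition 3.4, for large $d$ we may fix positive values of all the offsets so that $K=\{x\mid Z(x)\le1/\log2\}$ satisfies
$$
\mathrm{NS}_\delta(K)\ge\tfrac12-7s^{-1/2}.
$$

[*A short description.*] The gates form a tree with $n$ leaves. Let $k$ be the number of gates other than the root, so that $k<n$. Introduce a variable $y_g$ for each such gate $g$. For a leaf $g$ with coordinate $x_g$, let $y_g$ stand for $x_g/2-1/8$. Write $g(i,j)$ for the children of $g$, and impose
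$$
y_g\ge\frac14\sum_{i=1}^sy_{g(i,\sigma_i)}+\beta_{g,\sigma}\qquad(g\ne\mathrm{root},\ \sigma\in[4s]^s),
$$
$$
\sum_{i=1}^sy_{\mathrm{root}(i,\sigma_i)}\le\beta_\sigma\qquad(\sigma\in[s^2]^s).
$$
The constants are obtained by taking logarithms in (2):
$$
\beta_{g,\sigma}=-\tfrac14\log\big((4s)^sE_{g,\sigma}\big)-\log\mu_g,\qquad\beta_\sigma=\log\big(s^{2s}E_{\mathrm{root},\sigma}/\log2\big),
$$
where $\mu_g$ is the normalizing constant of $g$.

By induction up the tree, the first family of inequalities has a least solution, in which $y_g$ is the logarithm of the normalized output of $g$. Hence the whole system is feasible exactly when $x\in K$.

Suppose that $Z(x)<1/\log2$. For each $1\le\ell\le h$, add $\epsilon s^\ell$ to the least solution at the gates of height $\ell$. For small $\epsilon>0$, this makes every inequality strict. The set $\{Z=1/\log2\}$ is null, because $\log Z$ is a maximum of finitely many nonconstant affine functions. The hypothesis of Lemma 2.1 therefore holds.

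[*Counting vertices.*] The system has $m=k(4s)^s+s^{2s}\le ns^{2s}$ inequalities. By (7), we have $n+m\le d$ and $k\le d/s^{2s}=o(d)$. Lemma 2.1 with $\eta=1/d$ gives a polytope $P_d\subset\mathbb R^d$ with at most $d+k+2=(1+o(1))d$ vertices.

The sets $K$ and $K\times\mathbb R^{d-n}$ have the same noise sensitivity. Changing a set on measure $\eta$ changes its noise sensitivity by at most $2\eta$. Thus
$$
\mathrm{NS}_\delta(P_d)\ge\tfrac12-7s^{-1/2}-2/d=\tfrac12-O\big((\log d)^{-1/4}\big).
$$

[*The noise rate.*] By (7), $h=O(\log d/\log\log d)$. By the maximality of $h$,
$$
(4s^2)^h>\frac{d}{8s^{2s+5}}=d\,\exp\big(-O(\sqrt{\log d}\,\log\log d)\big).
$$
Therefore
$$
\delta^{-1}=(c_0/2)^h\,(4s^2)^{h/2}\ge d^{1/2-C/\log\log d}
$$
for an absolute constant $C$. So $\delta\le\delta_d$, and the monotonicity noted after (4) completes the proof. ∎

### 3.2 Surface Area

**Theorem 3.5.** *There is an absolute constant $C'$ such that, for all large $d$ and $N$,*
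$$
\mathrm{GSA}(P_d)\ge d^{1/4-C'/\log\log d}\qquad\text{and}\qquad N^{1/4-C'/\log\log N}\le V(N)\le4N^{1/4}.
$$

*Proof of Theorem 3.5.* Theorem 3.1 and part 3 of Proposition 2.5 give $\mathrm{GSA}(P_d)\ge\frac15\delta_d^{-1/2}$ for large $d$. This proves the first bound. Taking $d=\lfloor N/2\rfloor$ and enlarging $C'$ gives the lower bound on $V(N)$.

For the upper bound, let $P\subset\mathbb R^d$ have at most $N$ vertices. If $P$ has nonempty interior, then $d<N$ and Ball's bound applies. Otherwise $P$ lies in a hyperplane, and $\mathrm{GSA}(P)\le\sqrt{2/\pi}$. ∎

### 3.3 Approximation by Polynomials and by Halfspaces

**Theorem 3.6.** *Fix $\epsilon\in(0,1/2)$ and let $f=2\cdot\mathbf 1_{P_d}-1$. The following bounds hold as $d\to\infty$, uniformly in $p$ and $Q$.*

1. *Every polynomial $p$ of degree at most $d^{1/2-\epsilon}$ satisfies $\|f-p\|_{L^2(\gamma)}^2\ge1-o(1)$.*
2. *Every intersection $Q$ of at most $\exp(d^{1/2-\epsilon})$ halfspaces satisfies $|\gamma(P_d\triangle Q)-\frac12|=o(1)$.*

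**Remark.** The exponent $1/2$ in part 1 is optimal, because degree $O(\sqrt d)$ suffices for any fixed error and any convex set [9].

*Proof of Theorem 3.6.* Write $\delta=\delta_d$ and $J=d^{1/2-\epsilon}$, so that $J\delta\to0$. Theorem 3.1 and (4) give $\langle f,\mathcal T_\delta f\rangle=o(1)$. Hence
$$
\sum_{j\le J}\|f_j\|_2^2\le(1-\delta)^{-J}\langle f,\mathcal T_\delta f\rangle=o(1).
$$
Since $\|f\|_2=1$, this proves part 1.

For part 2, let $g=2\cdot\mathbf 1_Q-1$. Parts 2 and 3 of Proposition 2.5 give
$$
\mathrm{NS}_\delta(Q)\le2\sqrt\delta\,(\sqrt{2J}+2)=o(1).
$$
The Hermite expansion gives $\|\mathcal T_\delta f\|_2^2\le\langle f,\mathcal T_\delta f\rangle=o(1)$. Therefore
$$
|1-2\gamma(P_d\triangle Q)|=|\langle f,g\rangle|\le|\langle\mathcal T_\delta f,g\rangle|+\|g-\mathcal T_\delta g\|_1\le\|\mathcal T_\delta f\|_2+2\,\mathrm{NS}_\delta(Q)=o(1).\qquad\blacksquare
$$

## 4 Algorithm

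The construction also yields nearly extremal convex sets with a fast membership test. The normalizing constants only shift $\log Z$ by a constant, so they need not be computed.

**Algorithm 1: Generating a noise-sensitive convex set**

**Input:** a dimension $d$, with $s$ and $h$ chosen as in the proof of Theorem 3.1.

1. Form a tree whose root has $s\times s^2$ children. Below each child, place $h$ levels of gates with $s\times4s$ children each.
2. Draw independent standard exponential offsets $E_{g,\sigma}$ for all gates.
3. At each leaf, set $F_g(x)=x_g/2$. At each gate, set $F_g=\frac14\max_\sigma\big(\sum_iF_{g(i,\sigma_i)}-\log E_{g,\sigma}\big)$.
4. Evaluate $F_{\mathrm{root}}$ at $\lceil\log d\rceil$ independent Gaussian points, and let $t$ be the sample median.

**Output:** the set $\hat K=\{x\mid F_{\mathrm{root}}(x)\le t\}$.

Generating $\hat K$ and testing membership each take $d^{1+o(1)}$ operations on real numbers.

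Noise sensitivity never exceeds $1/2$. Hence Proposition 3.4 and Markov's inequality show that the set $K$ from Section 3.1 has $\mathrm{NS}_{\delta_d}(K)=1/2-o(1)$ with probability $1-o(1)$ over the offsets. In that case, the term $j=0$ in (4) gives $\gamma(K)=1/2+o(1)$. By the choice of $t$, we also have $\gamma(\hat K)=1/2+o(1)$ with probability $1-o(1)$.

The sets $K$ and $\hat K$ are sublevel sets of the same function, so they are nested and differ in measure $o(1)$. With probability $1-o(1)$, the output therefore has noise sensitivity $1/2-o(1)$ at rate $\delta_d$ and Gaussian surface area $d^{1/4-o(1)}$.

## 5 Conclusions and Future Directions

We have shown that $(1+o(1))d$ vertices suffice to attain the extremal exponents of general convex sets for Gaussian surface area, noise sensitivity and $L^2$ polynomial approximation. Three questions remain.

**The lower-order factor.** Theorem 3.5 determines the exponent of $V(N)$ but leaves a factor $N^{O(1/\log\log N)}$ undetermined. Our construction loses a constant at each level of the tree. We do not know whether $V(N)=\Theta(N^{1/4})$.

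**Polytopes close to a simplex.** Consider polytopes in $\mathbb R^d$ with at most $d+k$ vertices, where $k\le d$. Carrying out the construction with $k$ in place of $d$, and then applying Lemma 2.1 in $\mathbb R^d$, gives surface area $k^{1/4-o(1)}$ as $k\to\infty$. Such polytopes have at most $(d+k)^k$ facets, so Nazarov's bound gives $O(\sqrt{k\log d})$. The correct dependence on $k$ is open when $k$ is polynomially smaller than $d$.

**Approximation in $L^1$.** Agnostic learning by polynomial regression depends on approximation in $L^1(\gamma)$, whereas Theorem 3.6 concerns $L^2(\gamma)$. It would be useful to know whether degree $d^{1/2-o(1)}$ is necessary in $L^1$ as well.
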